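\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\s}{\sigma}
\newcommand{\rr}{{\bf r}}
\newcommand{\kk}{{\bf k}}
\newcommand{\qq}{{\bf q}}
\newcommand{\zz}{{\bf z}}
\newcommand{\nn}{{\bf n}}
\newcommand{\bb}{{\bf b}}
\newcommand{\XX}{{\bf X}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\sl Diffraction of wave packets in three dimensions by an arbitrary potential of finite range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A formula for the long time scattering of a Gaussian packet by any bounded potential of finite range is derived. The outgoing amplitude is a Gaussian times the stationary wave function at one complex point. The error is exponentially small, with an explicit bound that is independent of the depth and shape of the potential. The formula gives a sharp condition for the multiple peak structure of a distant packet. For slow backward waves the critical width is $\sqrt{|a|/q_0}$, with $a$ the scattering length and $q_0$ the mean momentum. It is also proved that the intensity pattern of a single packet determines the potential uniquely.
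\end{abstract}

\section{\sl Introduction}

In ref.~\cite{k3d}, K\"albermann studied a Gaussian packet of width $\s$ and mean momentum $q_0$ scattering off a spherical square well of radius $w$. He found that the spreading packet and the scattered wave interfere in a traveling pattern that persists, unlike the transients of {\sl diffraction in time} \cite{mosh}. His formula, and its revised version in ref.~\cite{kjpa}, keep only the threshold value of the s-wave and carry no error estimate. The peaks were argued to merge when $\s\gg\sqrt{w/q_0}$, on the basis of a one dimensional scaling estimate.

The general form of a scattered packet at long times has been known since Dollard \cite{dollard}, and Looi and Sussman \cite{looi} have obtained expansions in all regimes of space and time. These results concern a fixed potential and express the limiting profile through its wave operator or resolvent. Gaussian packets have been treated explicitly in one dimension \cite{cordero} and in the Born approximation \cite{kks}.

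Here we evaluate the three dimensional profile for every real bounded potential that vanishes for $r>w$. It may be noncentral and arbitrarily strong, and may have bound states and resonances, also at zero energy. Section~\ref{formula} derives the formula, eq.~(\ref{main}), with one error bound for all such potentials. Section~\ref{peaks} shows that every nonzero potential produces fringes, finds the sharp condition for separate peaks, eq.~(\ref{crit}), and counts them. Section~\ref{inverse} proves that different potentials never produce the same pattern, provided the packet starts more than $3w$ upstream of the center. Section~\ref{exper} suggests a measurement.

The uniqueness result uses one incident wave and no phase. Earlier phaseless theorems in three dimensions use families of sources or of incident directions \cite{phaseless}. With the phase given, Rakesh and Salo \cite{rs} use two opposite plane waves, and Baudouin and Puel \cite{bp} use one initial state in a bounded domain with time resolved boundary data. To our knowledge the uniform formula, the sharp condition and the uniqueness from one pattern are new.

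Several ideas are borrowed. A Gaussian is represented by a complex or virtual point source in optics \cite{deschamps} and in the theory of quantum sources \cite{bkk}. Reading fringes as a hologram, and separating the twin images by displacing the reference, go back to refs.~\cite{holo}; see refs.~\cite{novikov} for rigorous phase recovery from holograms. The last step of section~\ref{inverse} is the method of Bukhgeim and Klibanov \cite{bk}, in the form developed in refs.~\cite{iy}.

\section{\label{formula}\sl Wave packet diffraction for an arbitrary potential}

We set $\hbar=2m=1$, $s=\s^2$ and $H=-\Delta+V$, with $V$ real, bounded and zero for $r>w$. Unmarked norms are $L^2$ norms. The normalized initial packet is
\begin{equation}
\phi(\rr)=(2\pi s)^{-3/4}\,e^{i\qq_0\cdot(\rr-\rr_0)-(\rr-\rr_0)^2/4s},
\qquad \qq_0=q_0\nn,\quad \rr_0=\bb-L\nn .
\end{equation}
Here $\nn$ is the unit vector along the $x_3$ axis, $q_0\ge0$, $L>w$, and $\bb\perp\nn$ is the impact parameter. Define the complex point
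\begin{equation}
\zz=\rr_0+i\beta\nn,\qquad \beta=2sq_0 .
\end{equation}
Squares of complex vectors are taken without conjugation. Then
\begin{equation}\label{heat}
\phi=Ng_s,\qquad g_u(\rr)=(4\pi u)^{-3/2}e^{-(\rr-\zz)^2/4u},\qquad N=(8\pi s)^{3/4}e^{-sq_0^2},
\end{equation}
and the unitary Fourier transform of the packet is
\begin{equation}
\hat\phi(\kk)=M(k)\,e^{-i\kk\cdot\zz},\qquad M(k)=(2s/\pi)^{3/4}e^{-s(k^2+q_0^2)} .
\end{equation}

We use the following standard facts \cite{dollard,ikebe,dz}.

(i) The outgoing resolvent ${\cal G}(k)=(H-k^2-i0)^{-1}$ has a symmetric kernel. As a map from compactly supported $L^2$ functions to $H^2_{loc}$ it is meromorphic in the whole $k$ plane, with no poles at real $k\neq0$. The stationary states $\Psi=e^{i\kk\cdot\rr}-{\cal G}(k)Ve^{i\kk\cdot\rr}$ obey
\begin{equation}\label{ls}
\Psi(\rr,\kk)=e^{i\kk\cdot\rr}-\int G_k(\rr-\rr')V(\rr')\Psi(\rr',\kk)\,d^3r',
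\qquad G_k=\frac{e^{ikr}}{4\pi r}.
\end{equation}
An outgoing solution of the Helmholtz equation in $r>w$ with zero far field vanishes there (Rellich's lemma).

(ii) The transform $F[h](\kk)=(2\pi)^{-3/2}\int\Psi(\rr,-\kk)h(\rr)\,d^3r$ is isometric on the continuum and annihilates the bound states. Thus $\|F[h]\|\le\|h\|$ for every $V$.

(iii) The continuum part of $e^{-itH}\phi$ is
\begin{equation}\label{long}
\psi(\rr,t)=(2it)^{-3/2}e^{ir^2/4t}A(\rr/2t)+o(1),\qquad A=F[\phi],
\end{equation}
where the remainder tends to zero in norm as $t\to\infty$.

The persistent pattern is therefore $P(\kk)=|A(\kk)|^2$, seen at $\rr=2\kk t$. By eq.~(\ref{ls}),
\begin{equation}\label{A}
A(\kk)=\hat\phi(\kk)-F[VU_k](\kk),\qquad U_k=G_k*\phi .
\end{equation}
We will separate a point source from $U_k$ and estimate the rest in a form that does not contain $V$.

In the half space $\ell\equiv x_3+L>0$, let $p=|\rr_\perp-\bb|$ and
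\[
\rho(\rr)=\sqrt{(\rr-\zz)^2}=\sqrt{p^2+(\ell-i\beta)^2},
\]
with the principal root. Since $\re\rho\,\im\rho=-\ell\beta$ and $\re\rho^2\ge\ell^2-\beta^2$,
\begin{equation}\label{rho}
\re\rho\ge\ell,\qquad -\beta\le\im\rho\le0 .
\end{equation}
Hence eq.~(\ref{ls}) continues analytically from $\rr_0$ to $\zz$, where it reads
\begin{equation}\label{cont}
\Psi(\zz,-\kk)=e^{-i\kk\cdot\zz}-\int\frac{e^{ik\rho}}{4\pi\rho}\,V(\rr)\Psi(\rr,-\kk)\,d^3r .
\end{equation}

Put $W=w+\s$, assume $L\ge3W$, and let $\ell_0=L-W$, $\zeta=1+i\beta/\ell_0$. In the ball $r\le W$ we have $\ell\ge\ell_0$, so
\begin{equation}\label{R}
\re(\zeta\rho^2)=|\rr-\rr_0|^2-\beta^2+2\beta^2\ell/\ell_0\ \ge\ |\rr-\rr_0|^2+\beta^2\equiv R^2 .
\end{equation}
The quantity $R$ is the Hermitian length of $\rr-\zz$. Its minimum $R_0$ over the ball satisfies $R_0\ge\ell_0|\zeta|\ge2W$. Thus $R\le R_0+2W\le2R_0$ in the ball.

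The freely evolving packet is $Ng_{s+it}$, and its Laplace transform in time gives
\[
U_k=N\int_s^{s+i\infty}e^{(u-s)k^2}g_u\,du .
\]
Let $\Gamma$ be the arc $u=s/(1+\tau\zeta)$, which runs from $0$ to $s$ as $\tau$ decreases from $\infty$ to $0$. Then
\begin{equation}\label{contour}
\Big(\int_\Gamma+\int_s^{s+i\infty}\Big)e^{uk^2}g_u\,du=\frac{e^{ik\rho}}{4\pi\rho}.
\end{equation}
Indeed, for $\rho>0$ and $\pi/4<\arg k<\pi/2$ the path can be moved to the positive axis, where this is the Laplace transform of the heat kernel. The identity extends to $0<\arg k<\pi/2$ by analyticity and to $k>0$ by dominated convergence. Finally, both sides are analytic in $\rho^2$ in the half plane $\re(\zeta\rho^2)>0$.

Consequently, in the ball, $U_k=Ne^{-sk^2}e^{ik\rho}/4\pi\rho-Y_k$, with
\begin{equation}\label{Y}
Y_k=s\zeta\int_0^\infty\frac{e^{(u-s)k^2}}{(1+\tau\zeta)^{1/2}}\,\phi_\tau\,d\tau,
\qquad \phi_\tau=e^{-\tau\zeta\rho^2/4s}\phi .
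\end{equation}
The point source solves the Helmholtz equation there, so $(\Delta+k^2)Y_k=\phi$. Equations (\ref{A}) and (\ref{cont}) now give
\begin{equation}\label{split}
A(\kk)=M(k)\Psi(\zz,-\kk)+E(\kk),\qquad E(\kk)=F[VY_k](\kk).
\end{equation}

To remove the potential from $E$, take a radial cutoff $\chi$ equal to 1 for $r\le w$ and to 0 for $r\ge W$. In between, with $y=(r-w)/\s$, let it be $1-2y^2$ for $y\le\frac12$ and $2(1-y)^2$ for $y\ge\frac12$. Then $|\nabla\chi|\le2/\s$ and $|\Delta\chi|\le12/s$. For any smooth $Y$, integration by parts gives $F[(H-k^2)\chi Y](\kk)=0$, which means
\begin{equation}\label{noV}
F[VY](\kk)=F\big[TY+\chi(\Delta+k^2)Y\big](\kk),\qquad T=2\nabla\chi\cdot\nabla+\Delta\chi .
\end{equation}
Therefore
\[
E=F[\chi\phi]+s\zeta\int_0^\infty\frac{e^{(u-s)k^2}}{(1+\tau\zeta)^{1/2}}\,F[T\phi_\tau]\,d\tau .
\]
The functions inside the brackets do not depend on $k$, so (ii) applies to them. Also $|e^{(u-s)k^2}|\le1$, because $|u|\le s$ on $\Gamma$. From $\nabla\phi_\tau=-(1+\tau\zeta)(\rr-\zz)\phi_\tau/2s$ and eq.~(\ref{R}),
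\[
s\,|T\phi_\tau|\le\Big(\frac{4R_0}{\s}|1+\tau\zeta|+12\Big)e^{-\lambda\tau}|\phi|,\qquad\lambda=\frac{R_0^2}{4s}.
\]
Let $\epsilon$ be the norm of $\phi$ in the ball $r\le W$. Using $1\le|1+\tau\zeta|^{1/2}\le1+\tau|\zeta|/2$ and integrating over $\tau$,
\[
\|E\|\le\epsilon\Big[1+\frac{4R_0|\zeta|}{\s\lambda}\Big(1+\frac{|\zeta|}{2\lambda}\Big)+\frac{12|\zeta|}{\lambda}\Big].
\]
Since $|\zeta|\le R_0/\ell_0$ and $R_0\ge\ell_0\ge2\s$, we have $|\zeta|/\lambda\le1$ and $4R_0|\zeta|/\s\lambda\le8$. The bracket is at most 25. The Gaussian tail bound gives $\epsilon^2\le\frac12e^{-\ell_0^2/2s}$, and we arrive at the first result.

\medskip
{\sl For $L\ge3(w+\s)$, every real bounded potential vanishing for $r>w$, every $q_0\ge0$ and every impact parameter, the amplitude in eq.~(\ref{long}) is}
\begin{equation}\label{main}
\boxed{\begin{aligned}
A(\kk)&=\Big(\frac{2\s^2}{\pi}\Big)^{3/4}e^{-\s^2(k^2+q_0^2)}\;\Psi(\rr_0+2i\s^2\qq_0,\,-\kk)+E(\kk),\\
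\|E\|&\le18\,e^{-(L-w-\s)^2/4\s^2}.
\end{aligned}}
\end{equation}

For a central potential the formula involves only the phase shifts. With $d=\sqrt{\zz^2}$,
\begin{equation}\label{waves}
\Psi(\zz,-\kk)=e^{-i\kk\cdot\zz}+\sum_{l\ge0}(2l+1)\,i^{l+1}e^{i\delta_l}\sin\delta_l\;h^{(1)}_l(kd)\,P_l\Big(\!-\frac{\kk\cdot\zz}{kd}\Big).
\end{equation}
The usual series may be continued term by term. At fixed $k$, $\sin\delta_l$ is $O(C^l/l!^2)$, while the remaining factors are $O(C^l\,l!)$, locally uniformly in $\zz$.

The term $l=0$ with $\delta_0\approx-ka$ is $-a\,e^{ikd}/d$, which corresponds to the scattered wave of ref.~\cite{kjpa}. That truncation does not become exact at long times. The fringes sit at fixed $k=r/2t$, so the higher partial waves and the energy dependence of $\delta_0$ survive the limit.

\section{\label{peaks}\sl The condition for multiple peaks}

We now let $L$ grow, at fixed $\s$, $q_0$, $w$ and $\bb$. Let $\theta$ be the angle between $\kk$ and $\nn$, let $\mu=1-\cos\theta$, and put
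\[
\alpha=(2s/\pi)^{3/4}e^{-s(\kk-\qq_0)^2},\qquad \gamma=(2s/\pi)^{3/4}e^{-s(k-q_0)^2}.
\]
Write $\rho=\ell-i\beta+\eta$, so that $\eta=p^2/(\rho+\ell-i\beta)$. By eq.~(\ref{rho}), $\im\eta\ge0$, and $\eta$ and $\nabla\eta$ are $O(1/L)$ in the ball $r\le W$. It follows that $\xi_k=Le^{ik\eta}/\rho-1$, its gradient, and the $k$ derivatives of both are $O((1+k)/L)$ there. Equations (\ref{cont}) and (\ref{split}) become
\begin{equation}\label{two}
A=\alpha\,e^{-i\kk\cdot\rr_0}+\frac{e^{ikL}}{L}\,\gamma\,(f+f_1)+E,
\end{equation}
where
\[
f(\kk)=-\frac1{4\pi}\int e^{ikx_3}V(\rr)\Psi(\rr,-\kk)\,d^3r ,
\]
and $f_1$ is the same integral with an additional factor $\xi_k$. By the symmetry of ${\cal G}$, $f$ is the exact scattering amplitude from $k\nn$ to $\kk$.

Both $e^{ikx_3}$ and $e^{ikx_3}\xi_k$ solve the Helmholtz equation in the ball. By eq.~(\ref{noV}), $\gamma f$ and $\gamma f_1$ are then constant multiples of $F[J_k](\kk)$, with $J_k=\gamma Te^{ikx_3}$ and $J_k=\gamma T(e^{ikx_3}\xi_k)$ respectively. Inserting $J_k=-\int_k^\infty\partial_\kappa J_\kappa\,d\kappa$ and applying (ii) at each $\kappa$, we see that the norm of $F[J_k](\kk)$ is at most $\int_0^\infty\|\partial_\kappa J_\kappa\|\,d\kappa$. Hence $\|\gamma f\|\le C$ and $\|\gamma f_1\|\le C/L$. Squaring eq.~(\ref{two}),
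\begin{equation}\label{fringe}
\begin{aligned}
&\int\Big|P-\alpha^2-\frac2L\,\alpha\gamma|f|\cos\Theta\Big|\,d^3k\le\frac{C}{L^2},\\
&\Theta=kL(1-\cos\theta)+\kk\cdot\bb+\arg f .
\end{aligned}
\end{equation}
The constant depends only on $\s$, $q_0$, $w$ and $\bb$.

The function $|\cos\Theta|$ has an absolutely convergent Fourier series with mean $2/\pi$. Applying the Riemann--Lebesgue lemma along each ray, we obtain the weight of the fringes in any measurable region $\Omega$,
\begin{equation}\label{weight}
\lim_{L\to\infty}L\int_\Omega|P-\alpha^2|\,d^3k=\frac4\pi\int_\Omega\alpha\gamma|f|\,d^3k .
\end{equation}

The amplitude $f$ is real analytic for $\kk\ne0$, so it is nonzero almost everywhere unless it vanishes identically. That happens only for $V=0$, a fact known for smooth potentials (see ref.~\cite{rs}). Here is a proof for bounded ones.

Suppose $f\equiv0$ and write $\Psi(\rr,k\nn)=e^{ikx_3}(1+\omega_k)$. By (i), $\omega_k$ is meromorphic in $k$, is supported in $r\le w$, and solves
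\[
(-\Delta-2ik\partial_3+V)\,\omega_k=-V .
\]
The leading coefficient at a pole would give a compactly supported solution of $Hu=k^2u$, which unique continuation forbids. So $\omega_k$ is entire. H\"ormander's inequality \cite{horm} states that $\|\Pi^{(j)}(-i\nabla)u\|\le C\|\Pi(-i\nabla)u\|$ for every derivative $\Pi^{(j)}$ of a complex polynomial $\Pi$ and every $u$ supported in a ball, with $C$ depending only on the ball and the degree. For $\Pi({\bf p})={\bf p}^2+2kp_3$ we have $k^2=\frac14(\nabla\Pi)^2-\Pi$, so $|k|^2\le\sum_j|\Pi^{(j)}|^2$, the sum including $\Pi$ itself. Therefore
\[
|k|\,\|\omega_k\|\le C\big(\|V\|+\|V\|_\infty\|\omega_k\|\big).
\]
Thus $\omega_k\to0$ at infinity. Liouville's theorem gives $\omega_k\equiv0$, and so $V=0$.

\medskip
{\sl Every nonzero potential produces persistent fringes, with a weight of exact order $1/L$, in every region of positive volume.}
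\medskip

Fringes on a sloping background need not form separate peaks. To decide when they do, fix $V$, a ray with $\theta\ne0$, and a compact interval $I$ of positive $k$. On $I$, $f_1$ and its first two $k$ derivatives are $O(1/L)$, by (i) and the definition of $\xi_k$. By eqs.~(\ref{Y}) and (\ref{split}), $E$ and its first two derivatives decrease faster than any power of $L$. We may therefore square eq.~(\ref{two}) and differentiate along the ray:
\begin{align}
P'&=-2\alpha\big[\,2s(k-q_0\cos\theta)\,\alpha+\mu\gamma|f|\sin\Theta\,\big]+O(1/L),\label{P1}\\
P''&=-2L\mu^2\alpha\gamma|f|\cos\Theta+O(1).\label{P2}
\end{align}
The distance has dropped out of the amplitude in eq.~(\ref{P1}), because the fringes have height of order $1/L$ and frequency of order $L$. As $\gamma/\alpha=e^{2sq_0k\mu}$, the oscillating term has the larger amplitude precisely when
\begin{equation}\label{crit}
\boxed{(1-\cos\theta)\,|f(\kk)|\,e^{2\s^2q_0k(1-\cos\theta)}\ >\ 2\s^2\,|k-q_0\cos\theta| .}
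\end{equation}

If the strict opposite inequality holds on $I$, then $P'$ has no zero there for large $L$. If eq.~(\ref{crit}) holds on $I$, then $f\ne0$ and $\Theta'=L\mu+O(1)$. At every zero of $P'$, eq.~(\ref{P1}) keeps $|\cos\Theta|$ above a fixed positive number. By eq.~(\ref{P2}) the zero is a nondegenerate maximum if $\cos\Theta>0$, and a minimum otherwise. Across each half period with $\cos\Theta>0$, $P'$ passes from positive to negative, so that half period contains exactly one maximum. This proves the second result.

\medskip
{\sl If eq.~(\ref{crit}) holds throughout $I$, the pattern has $L(1-\cos\theta)|I|/2\pi+O(1)$ maxima on $I$ as $L\to\infty$. If the strict opposite inequality holds throughout $I$, the pattern is monotonic on $I$ for all large $L$.}
\medskip

In the backward direction the condition reads $|f|e^{4\s^2q_0k}>\s^2(k+q_0)$. Suppose that $q_0>0$ and that the scattering length $a=-\lim_{k\to0}f$ is finite. On intervals of sufficiently small $k$, the peaks are then present for $\s<\s_c$ and absent for $\s>\s_c$, where
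\begin{equation}\label{sc}
\s_c=\sqrt{|a|/q_0}\,.
\end{equation}
This confirms the scale proposed in refs.~\cite{k3d,kjpa} when $|a|$ is comparable to $w$, and fixes the constant. However, no condition involving only the range can hold in general. For a square well of depth $\kappa^2$ one has $a=w-\tan(\kappa w)/\kappa$, so $\s_c$ takes every positive value as the depth varies at fixed $w$.

The peaks are not confined to backward angles. For $0<\theta<\pi/2$ the right side of eq.~(\ref{crit}) vanishes at $k=q_0\cos\theta$. Wherever $f\ne0$ on that surface, the crest of the packet is split along the ray, whatever its initial width.

\section{\label{inverse}\sl Determination of the potential from the pattern}

Let the same packet, with $L>3w$, be scattered by two potentials $V_1$ and $V_2$ of our class. Suppose the patterns agree on a set of positive volume. No approximation is made in this section. We first recover the phase and then the potential.

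Let $\Phi_j=U_k-{\cal G}_j(k)V_jU_k$. This is the outgoing solution of $(H_j-k^2)\Phi_j=\phi$. It is meromorphic in $k$, because $U_k$ is entire. By the symmetry of ${\cal G}_j$, eq.~(\ref{A}) can be written as
\begin{equation}\label{B}
A_j=M(k)e^{-i\kk\cdot\zz}+B_j,\qquad B_j(\kk)=-(2\pi)^{-3/2}\int e^{-i\kk\cdot\rr}V_j\Phi_j\,d^3r .
\end{equation}
The patterns are thus real analytic for $\kk\ne0$, and they agree everywhere.

Fix $k>0$ in $M$ and $\Phi_j$. Then eq.~(\ref{B}) defines entire functions of $\kk$, with $|B_j|\le Ce^{w|\im\kk|}$. Put $D=A_1-A_2=B_1-B_2$ and choose a unit vector ${\bf e}\perp\nn$. On the circle $\kk=k({\bf e}\sin\theta+\nn\cos\theta)$, equality of the patterns says
\begin{equation}\label{twin}
D(\kk)\,\overline{A_1(\bar\kk)}=-A_2(\kk)\,\overline{D(\bar\kk)} .
\end{equation}
Both sides are entire in $\theta$. The identity therefore holds at the points $\kk_\tau=\pm\sqrt{k^2+\tau^2}\,{\bf e}+i\tau\nn$, $\tau$ real. For these, $\bar\kk_\tau=\kk_{-\tau}$ and $|e^{-i\kk_\tau\cdot\zz}|=e^{-\tau L}$. For large positive $\tau$,
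\[
|A_1(\kk_{-\tau})|\ge\tfrac12Me^{\tau L},\qquad |A_2(\kk_\tau)|+|D(\kk_{-\tau})|\le Ce^{w\tau}.
\]
Equation (\ref{twin}) gives $|D(\kk_\tau)|\le Ce^{(2w-L)\tau}$, and hence, for all real $\tau$,
\[
|D(\kk_\tau)D(\kk_{-\tau})|\le Ce^{-(L-3w)|\tau|}.
\]
Now form the product over the four choices of sign,
\[
Q(\nu)=\prod D\big(\pm\sqrt{k^2-\nu^2}\,{\bf e}\pm\nu\nn\big).
\]
It is even in the root, so it is an entire function of exponential type. It decreases exponentially along both halves of the imaginary axis. By Carlson's theorem \cite{titch} such a function is zero. One of the four factors, each entire in $\theta$ when $\nu=k\cos\theta$, must then vanish identically. So $D=0$ on the circle. Since ${\bf e}$ and $k$ were arbitrary, $A_1=A_2$.

The far field of $\Phi_1-\Phi_2=-G_k*(V_1\Phi_1-V_2\Phi_2)$ is a multiple of $D$. By Rellich's lemma $\Phi_1=\Phi_2$ for $r>w$, first for $k>0$ and then, by continuation, for $\im k>0$. Thus, for a test function $h$ supported in $r>w$, the two functions $\langle h,(H_j-k^2)^{-1}\phi\rangle$ agree for all nonreal $k^2$. By Stieltjes inversion their spectral measures agree. In particular $\cos(t\sqrt{H_1})\phi=\cos(t\sqrt{H_2})\phi$ for $r>w$, where $t$ is now an auxiliary variable.

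The functions $v_j=\partial_t\cos(t\sqrt{H_j})\phi$ are finite energy solutions of
\[
(\Box+V_j)v_j=0,\qquad v_j(0)=0,\qquad\partial_tv_j(0)=-H_j\phi,\qquad \Box=\partial_t^2-\Delta .
\]
They are bounded on bounded time intervals. Indeed, $H_j\phi$ is bounded, and by Kirchhoff's formula $\sin(t\sqrt{-\Delta})/\sqrt{-\Delta}$ has norm $|t|$ on $L^\infty$, so the Duhamel series converges in $L^\infty$.

The difference $v=v_1-v_2$ is supported in $r\le w$ at all times, and
\[
v(0)=0,\qquad v_t(0)=(V_2-V_1)\phi,\qquad \Box v=-V_1v+(V_2-V_1)v_2 .
\]
Since $|\phi|$ has a positive minimum in $r\le w$,
\begin{equation}\label{ineq}
|\Box v(\rr,t)|\le C\big(|v(\rr,t)|+|v_t(\rr,0)|\big),\qquad0\le t\le7w .
\end{equation}

A weighted estimate now forces $v_t(0)=0$. Let $\XX=\rr+4w\nn$, so that $3w\le X\le5w$ in the ball, and let $\varphi=X^2/2-t^2/4$. Take a real function $g(\rr,t)$, $t\ge0$, that vanishes at $t=0$, for $t\ge7w$, and for $r>w$. With $Z=e^{\tau\varphi}g$,
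\begin{gather*}
e^{\tau\varphi}\Box g=SZ+KZ+\tfrac32\tau Z,\\
SZ=\Box Z-\tau^2(X^2-t^2/4)Z,\qquad KZ=\tau(tZ_t+2\XX\cdot\nabla Z+2Z).
\end{gather*}
Integration by parts over space and over $t>0$ gives
\begin{align}
\iint SZ\,KZ&=\frac\tau2\iint\big(Z_t^2+|\nabla Z|^2\big)+\tau^3\iint\Big(\frac72X^2-\frac58t^2\Big)Z^2,\label{c1}\\
\iint SZ\,Z_t&=-\frac12\int Z_t(\rr,0)^2\,d^3r-\frac{\tau^2}4\iint tZ^2 .\label{c2}
\end{align}
On the support, $\frac72X^2-\frac58t^2\ge\frac78w^2$. Moreover,
\[
\|SZ\|^2+2\iint SZ\,KZ\le\|SZ+KZ\|^2\le2\|e^{\tau\varphi}\Box g\|^2+\tfrac92\tau^2\|Z\|^2 .
\]
For large $\tau$, eq.~(\ref{c1}) therefore yields
\[
\|SZ\|^2+\tau\|Z_t\|^2+\tau^3\|Z\|^2\le C\|e^{\tau\varphi}\Box g\|^2 .
\]
By eq.~(\ref{c2}), $\int Z_t(\rr,0)^2d^3r\le\tau^{-1/2}(\|SZ\|^2+\tau\|Z_t\|^2)$. Together,
\begin{equation}\label{carl}
\tau^{1/2}\int e^{\tau X^2}|g_t(\rr,0)|^2d^3r+\tau^3\|e^{\tau\varphi}g\|^2\le C\|e^{\tau\varphi}\Box g\|^2 ,
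\end{equation}
with $C$ independent of $\tau$. Mollifying in $\rr$ justifies the calculation for finite energy $g$ with $\Box g\in L^2$. Adding real and imaginary parts extends it to complex $g$.

Choose $g=\vartheta(t)v$, with $\vartheta$ smooth, equal to 1 for $t\le6w$ and to 0 for $t\ge7w$. Since $2\varphi\le X^2$, the two terms coming from eq.~(\ref{ineq}) are absorbed by the left side of eq.~(\ref{carl}) for large $\tau$. The terms with derivatives of $\vartheta$ live where $2\varphi\le25w^2-18w^2=7w^2$. As $X^2\ge9w^2$, we are left with
\[
e^{9w^2\tau}\int|v_t(\rr,0)|^2d^3r\le Ce^{7w^2\tau}.
\]
Letting $\tau\to\infty$ gives $(V_2-V_1)\phi=0$, and with it the third result.

\medskip
{\sl Fix one Gaussian packet with $L>3w$ and any width, momentum $q_0\ge0$ and impact parameter. If two real bounded potentials vanishing for $r>w$ give the same pattern $P(\kk)$ on a set of positive volume, they are equal almost everywhere.}

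\section{\label{exper}\sl A suggested measurement}

Noninteracting atoms released from the ground state of an isotropic harmonic trap are in a Gaussian packet, and their density after a long flight past a fixed target measures $P$. By eq.~(\ref{fringe}), for a distant trap the slow backward fringes have spacing $\pi\hbar t/mL$ in ordinary units and relative amplitude $2|a|/L$. Raising the launch momentum until they cease to form separate peaks would test eq.~(\ref{sc}) and measure $|a|=\s^2q_0$.

The limits of the results matter for such a test. We take $t\to\infty$ first and give no rate for that limit; a narrow resonance can delay it. The bounds in eqs.~(\ref{main}) and (\ref{fringe}) are uniform in the potential, but the distance at which the peak count applies depends on the potential and on the interval. Finally, section~\ref{inverse} proves uniqueness for exact data. It uses analytic continuation and the tail of the Gaussian inside the target, and it does not establish stability under noise.

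\end{document}
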